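\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\vps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\YD}{{}^H_H\mathcal{YD}}
\newcommand{\YDG}{{}^\Gamma_\Gamma\mathcal{YD}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\hdet}{hdet}

\begin{document}
\title[The Calabi-Yau property of bosonizations]{\bf The Calabi-Yau property of bosonizations over Hopf algebras of odd dimension}
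\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a semisimple Hopf algebra and $R$ a braided Hopf algebra in the category of Yetter-Drinfeld modules over $H$. For a Noetherian Calabi-Yau algebra $R$, Yu and Zhang proved that $R\#H$ is Calabi-Yau if and only if the homological determinant is trivial and the square of the antipode is inner. We show that the second condition is superfluous whenever $\dim H$ is odd, and that it is needed for every finite group of even order. More generally, if $\dim H$ is odd and $R$ is arbitrary, then $R\#H$ is Calabi-Yau if and only if $R$ is twisted Calabi-Yau, its homological integral and homological determinant are trivial, and an odd power of its Nakayama automorphism is inner. The main tool is a norm on the center of an arbitrary $H$-module algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Many Calabi-Yau (CY) algebras are smash products. The basic example is the skew group algebra of a finite linear group acting on a polynomial ring, which is CY exactly when the group acts with determinant one. Wu and Zhu \cite{wz} and Liu, Wu and Zhu \cite{lwz} carried this criterion over to $p$-Koszul CY algebras, with the homological determinant in place of the determinant. For Hopf algebras, the CY property was described by Brown and Zhang \cite{bz} and by He, Van Oystaeyen and Zhang \cite{hvz} in terms of homological integrals and the antipode.

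Yu and Zhang \cite{yz} considered a semisimple Hopf algebra $H$ and a Noetherian braided Hopf algebra $R$ in the category $\YD$. Their main theorem \cite[Thm.~2.8]{yz} says that, for $R$ CY, the bosonization $R\#H$ is CY if and only if
\begin{enumerate}
\item[(1)] the homological determinant of the $H$-action on $R$ is trivial, and
\item[(2)] the square of the antipode of $R\#H$ is an inner automorphism.
\end{enumerate}
They also gave a criterion for $R$ to be CY when $R\#H$ is CY and $H$ is a group algebra \cite[Thm.~3.10]{yz}. Condition (1) concerns a single character of $H$, whereas (2) calls for a suitable unit of $R\#H$. In Section 2 of their paper they ask whether (1) is enough outside the $p$-Koszul setting.

Later work has determined the Nakayama automorphism of a smash product in great generality. Reyes, Rogalski and Zhang \cite{rrz} treated Noetherian connected graded algebras, Le Meur \cite{lm} treated arbitrary twisted CY algebras, and R.~Zhu \cite{zhu} treated cleft extensions. Bichon and Nguyen \cite{bn} computed Nakayama automorphisms of braided Hopf algebras in comodule categories. From these formulas it follows that (1) suffices for a connected graded CY algebra and a semisimple $H$; see \cite{lm}. Without a grading, one must still decide whether the automorphism given by the formula is inner.

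In this paper we show that the answer depends on the parity of $\dim H$. Our main result (Theorem \ref{main}) places no hypothesis on the braided Hopf algebra $R$:
\begin{quote}
\emph{Let $\dim H$ be odd. Then $R\#H$ is CY if and only if $R$ is twisted CY, its homological integral and homological determinant are trivial, and an odd power of its Nakayama automorphism is inner. In particular, if $R$ is CY, then $R\#H$ is CY if and only if the homological determinant is trivial.}
\end{quote}
The condition on the dimension is optimal. For every finite group $\Gamma$ of even order we construct an affine Noetherian CY Hopf domain $R$, on which $\Gamma$ acts with trivial homological determinant, such that $R\#\kk\Gamma$ is not CY. Hence (2) can be omitted for a group algebra precisely when the group has odd order (Theorem \ref{sharp}), and the question of Yu and Zhang has a negative answer in general. For $H$ of any dimension and $R$ CY, we show that the Nakayama automorphism of $R\#H$ has order $m$ or $2m$ modulo inner automorphisms, where $m$ is the order of the homological determinant. The order is $m$ if $\dim H$ is odd or if all central units of $R$ are scalars (Theorem \ref{order}). We do not determine exactly which Hopf algebras of even dimension need (2); see Remark \ref{last}.

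The proof plays two facts against each other. If $R$ is CY and (1) holds, then $\cS^4$ is inner by the formula of Brown and Zhang \cite{bz}, recently refined in \cite{wz4}. We prove that $\cS^{2\dim H}$ is inner as well. For a group this comes from multiplying the translates of a central unit. A Hopf action need not preserve the center, so we define a norm by Newton's identities instead, and prove that it sends central units to invariant central units in every $H$-module algebra (Theorem \ref{norm}). Integrality and norm results of this kind are known for commutative algebras and for classes of PI algebras; see \cite{et,sk} and the references there. Our argument needs no such assumption.

The paper has four sections. Section 1 fixes notation. In Section 2 we compute the Nakayama automorphisms of $R$ and $R\#H$. That section extends computations of \cite{bz,yz} and overlaps with \cite{bn,lm}; we give proofs because we need the exact formulas without a Noetherian hypothesis. Section 3 constructs the norm. Section 4 contains the main theorem and the examples.

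Throughout, $\kk$ is an algebraically closed field of characteristic zero, $\ot$ means $\ot_\kk$, and $H$ is a semisimple Hopf algebra of dimension $n$.

\section{Preliminaries}

We use Sweedler's notation without the summation sign. Antipodes of ordinary Hopf algebras are denoted by $\cS$. For an algebra $B$, we write $Z(B)$ for its center and $B^e$ for $B\ot B^{op}$. If $\mu$ is an algebra endomorphism of $B$, then $B_\mu$ is the bimodule $B$ with the right action twisted by $\mu$. The \emph{outer order} of an automorphism is its order modulo inner automorphisms.

\subsection{Semisimple Hopf algebras}
By the theorems of Larson and Radford \cite{lr1,lr2}, $H^*$ is semisimple and $\cS^2=\id$ on $H$. In particular
\[
\cS(h_2)h_1=h_2\cS(h_1)=\vps(h)1 .
\]
Let $\Lambda\in H$ and $\lambda\in H^*$ be the two-sided integrals with $\vps(\Lambda)=\lambda(1)=1$. The regular characters of $H^*$ and $H$ are $n\Lambda$ and $n\lambda$ respectively \cite{lr1}. Therefore the bilinear form $\lambda(hh')$ on $H$ is symmetric and nondegenerate, and
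\begin{equation}\label{cyc}
\Lambda_1\ot\Lambda_2\ot\Lambda_3=\Lambda_2\ot\Lambda_3\ot\Lambda_1 .
\end{equation}

Let $B$ be a left $H$-module algebra, with subalgebra of invariants $B^H$. For $h\in H$ and $a,b\in B$ we have
\begin{equation}\label{move}
(h\cdot a)b=h_1\cdot\big(a(\cS(h_2)\cdot b)\big).
\end{equation}
An \emph{$H$-ideal} is an $H$-stable two-sided ideal. We call $B$ \emph{$H$-simple} if $B\neq0$ and its only $H$-ideals are $0$ and $B$.

\subsection{Braided Hopf algebras}
The braiding of $\YD$ is $c(x\ot y)=x_{(-1)}\cdot y\ot x_{(0)}$. The objects of $\YD$ are the modules over the Drinfeld double of $H$, an algebra of dimension $n^2$.

Let $R$ be a braided Hopf algebra in $\YD$ and $A=R\#H$ its bosonization \cite{ra}. We regard $R$ and $H$ as subalgebras of $A$, and the symbols $a_1\ot a_2$ always refer to the comultiplication of $A$. Let $\pi:A\to H$ be the canonical Hopf projection. Then
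\[
R=\{a\in A\mid a_1\ot\pi(a_2)=a\ot1\},\qquad \Delta(R)\subseteq A\ot R,\qquad h\cdot r=h_1r\cS(h_2),
\]
and the multiplication maps $R\ot H\to A$ and $H\ot R\to A$ are bijective. The description of $R$ shows that $\cS^2(R)\subseteq R$. It also shows that, for every $a\in A$, the four elements
\begin{equation}\label{four}
\vartheta(a)=a_1\cS\pi(a_2),\quad \vartheta'(a)=\cS\pi(a_2)\,a_1,\quad \pi(a_1)\cS(a_2),\quad \cS(a_2)\pi(a_1)
\end{equation}
lie in $R$. Moreover $a=\vartheta(a_1)\pi(a_2)=\pi(a_2)\vartheta'(a_1)$. Finally, the map
\[
\rho:A\to R,\qquad \rho(rh)=\lambda(h)r,
\]
is an $R$-bimodule homomorphism, because $\rho(hr)=\lambda(h_2)\,h_1\cdot r=\lambda(h)r$.

\subsection{Calabi-Yau algebras}
A module is \emph{of type FP} if it has a finite resolution by finitely generated projective modules. This property passes to direct summands.

\begin{defn}
An algebra $B$ is \emph{homologically smooth} if it is of type FP over $B^e$. It is \emph{twisted CY of dimension $d$} if, in addition, there are an automorphism $\mu$ of $B$ and bimodule isomorphisms
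\[
\Ext^i_{B^e}(B,B^e)\cong\begin{cases}0,&i\neq d,\\ B_\mu,&i=d.\end{cases}
\]
Such a $\mu$ is a \emph{Nakayama automorphism}. It is unique up to inner automorphisms, and $B$ is \emph{CY} if $\mu$ is inner.
\end{defn}

Here $\Ext$ is formed with the outer bimodule structure $a(x\ot y)b=ax\ot yb$ of $B\ot B$. It is a bimodule through the inner structure $b*(x\ot y)*c=xc\ot by$.

\subsection{Homological integrals and homological determinants}
For a left $A$-module $V$, the space $\Hom_R(V,R)$ is a left $H$-module via
\[
(h\rightharpoonup f)(v)=h_2\cdot f(\cS(h_1)v).
\]
Projective $A$-modules are projective over $R$, so $H$ acts on $\Ext^i_R(\kk,R)$.

\begin{defn}[cf.\ \cite{yz}]
Suppose that $\Ext^i_R(\kk,R)$ vanishes for $i\ne d$ and is one-dimensional for $i=d$. The right $R$-module $\int^l_R=\Ext^d_R(\kk,R)$ is the \emph{homological integral} of $R$. We write $\int^l_R=\kk_{\xi_R}$, where $\xi_R$ is a character of $R$. If $H$ acts on $\int_R^l$ by the character $\eta$, then $\hdet=\eta\cS$ is the \emph{homological determinant}. The integral is \emph{trivial} if $\xi_R=\vps$, and the determinant is \emph{trivial} if $\hdet=\vps$.
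\end{defn}

These invariants are defined for every twisted CY braided Hopf algebra, as we shall see in Theorem \ref{nak}.

\section{Nakayama automorphisms of braided Hopf algebras}

In this section $R$ is any braided Hopf algebra in $\YD$ and $A=R\#H$. The results apply in particular to the pair $(\kk,A)$ in place of $(H,R)$, so they describe $A$ as well as $R$.

For a left $A$-module $V$, let $\cF(V)=V\ot R$ with the $R$-bimodule structure
\[
r(v\ot s)t=r_1v\ot r_2st .
\]
The functor $\cF$ is exact and $\cF(\kk)=R$.

\begin{lem}\label{free}
The $R$-bimodule $\cF(A)$ is free on the elements $h\ot 1$, where $h$ runs over a basis of $H$.
\end{lem}

\begin{proof}
We must show that $\alpha:R\ot H\ot R\to A\ot R$, $r\ot h\ot s\mapsto r_1h\ot r_2s$, is bijective. By \eqref{four} we can define a map in the opposite direction by
\[
\beta(a\ot s)=\vartheta(a_1)\ot\pi(a_2)\ot\pi(a_3)\cS(a_4)s .
\]
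Then $\alpha\beta(a\ot s)=\Delta\big(\vartheta(a_1)\pi(a_2)\big)(1\ot\cS(a_3)s)=a\ot s$. Since $\vartheta(ah)=\vps(h)\vartheta(a)$ for $h\in H$, we also have
\[
\beta\alpha(r\ot h\ot s)=\vartheta(r_1)\ot\pi(r_2)h\ot\pi(r_3)s=r\ot h\ot s. \qedhere
\]
\end{proof}

For a right $A$-module $M$, we make $M\ot R$ an $R$-bimodule by
\begin{equation}\label{bim}
b(x\ot y)c=xc_1\ot by\cS^2(c_2).
\end{equation}

\begin{lem}\label{dual}
For finitely generated projective $A$-modules $V$ there is a natural isomorphism of $R$-bimodules
\[
\Hom_A(V,A)\ot R\cong\Hom_{R^e}(\cF(V),R\ot R).
\]
\end{lem}

\begin{proof}
Define $\theta:A\ot A\to A\ot A$ by $\theta(x\ot y)=x_1\ot y\cS(x_2)$. For $a,b,c\in A$, the antipode axioms give
\begin{align}
\theta(ax\ot y)&=a_1\,\theta(x\ot y)\,\cS(a_2),\label{th1}\\
\theta\big(xc_1\ot by\cS^2(c_2)\big)&=b*\theta(x\ot y)*c.\label{th2}
\end{align}
For $f\in\Hom_A(V,A)$ and $y\in R$, put $G(v)=\theta(f(v)\ot y)$. By \eqref{th1}, $G(r_1v)r_2=rG(v)$ for $r\in R$. The map $\rho\ot\rho$ respects both the outer and the inner $R$-bimodule structures. Hence
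\[
\Psi_V(f\ot y):v\ot s\longmapsto \big((\rho\ot\rho)G(v)\big)s
\]
belongs to $\Hom_{R^e}(\cF(V),R\ot R)$, and $\Psi_V$ is a bimodule homomorphism by \eqref{th2}. It is natural in $V$, so it is enough to prove that $\Psi_A$ is bijective.

The source of $\Psi_A$ is $A\ot R$. This bimodule is generated by $H\ot1$. Indeed, computing in $A\ot A$ with the right action \eqref{bim} of $A$, we find
\[
a\ot1=(1\ot\cS(a_2))\,a_1=\big(\pi(a_2)\ot\cS(a_4)\pi(a_3)\big)\,\vartheta'(a_1),
\]
and we apply \eqref{four}. By Lemma \ref{free}, the target of $\Psi_A$ is the free bimodule $\Hom_\kk(H,R\ot R)$. For $h'\in H$, the element $\Psi_A(h'\ot1)$ is the map
\[
h\longmapsto\lambda(h_1h'_1)\,\lambda(\cS(h_2h'_2))\,1\ot1=\lambda(hh')\,1\ot1 .
\]
The form $\lambda(hh')$ is nondegenerate. So, as $h'$ runs over a basis of $H$, the generators $h'\ot1$ are sent to a free basis. Thus $\Psi_A$ is bijective.
\end{proof}

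\begin{prop}\label{ext}
If $\kk$ is of type FP over $A$, then $R$ is homologically smooth, and for all $i$ there are bimodule isomorphisms
\[
\Ext^i_{R^e}(R,R^e)\cong\Ext^i_A(\kk,A)\ot R .
\]
\end{prop}

\begin{proof}
Let $P_\bullet\to\kk$ be a finite resolution by finitely generated projective $A$-modules. By Lemma \ref{free}, $\cF(P_\bullet)\to R$ is a resolution of the same kind over $R^e$. Apply Lemma \ref{dual} and take cohomology.
\end{proof}

We can now compare the two algebras.

\begin{thm}\label{nak}
The algebra $R$ is twisted CY of dimension $d$ if and only if $A$ is. In this case the homological integral and the homological determinant of $R$ are defined, $\xi(rh)=\xi_R(r)\hdet(h)$ is a character of $A$, and
\[
\nu(a)=\xi(a_1)\cS^2(a_2)
\]
is a Nakayama automorphism of $A$. Its restriction $\mu=\nu|_R$ is a Nakayama automorphism of $R$.
\end{thm}

\begin{proof}
Suppose that one of $R$ and $A$ is twisted CY of dimension $d$, and call it $B$. Applying $-\ot_B\kk$ to a bimodule resolution of $B$ shows that $\kk$ is of type FP over $B$. If $B=R$, it follows that $A\ot_R\kk\cong H$ is of type FP over $A$, and so is its direct summand $\kk$. Thus in both cases $\kk$ is of type FP over $A$, and Proposition \ref{ext} applies to both $R$ and $A$.

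Apply $\kk\ot_B-$ to the isomorphisms $\Ext^i_{B^e}(B,B^e)\cong\Ext^i_A(\kk,A)\ot B$. We see that $\Ext^i_A(\kk,A)$ vanishes for $i\neq d$ and is one-dimensional for $i=d$. Let $\xi$ be the character of this right $A$-module, and define $\nu$ as in the statement. Then $\nu(R)\subseteq R$, and the only nonzero $\Ext$ bimodules are
\[
\Ext^d_{A^e}(A,A^e)\cong A_\nu,\qquad \Ext^d_{R^e}(R,R^e)\cong R_{\nu|_R}.
\]
By assumption $B_{\nu|_B}\cong B_\sigma$ for an automorphism $\sigma$. Such an isomorphism is right multiplication by a unit $u$, and $\nu(b)u=u\sigma(b)$ for $b\in B$. Hence $\nu|_B$ is bijective. On $H$ the map $\nu$ is the winding automorphism $h\mapsto\xi(h_1)h_2$, and $\nu=\nu|_R\ot\nu|_H$ on $A=R\ot H$. So $\nu$ is bijective if and only if $\nu|_R$ is. Both algebras are therefore twisted CY, with the stated automorphisms.

It remains to identify $\xi$. The natural map $\Hom_A(V,A)\to\Hom_R(V,R)$, $f\mapsto\rho f$, is right $R$-linear. For $V=A$ it sends $h'c\in HR=A$ to the $R$-linear map with values $\lambda(hh')c$ at $h\in H$. It is therefore bijective for $V=A$, and hence for every finitely generated projective $V$. For $r\in R$ and $h,h'\in H$ we have
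\[
h_2\cdot\rho\big(\cS(h_1)rh'\big)=\lambda(\cS(h_1)h')\,h_3\cS(h_2)\cdot r=\lambda(h'\cS(h))\,r=\rho\big(rh'\cS(h)\big).
\]
This says that $h\rightharpoonup(\rho f)=\rho(f\cS(h))$. Consequently $\Ext^i_R(\kk,R)\cong\Ext^i_A(\kk,A)$, with $\xi_R=\xi|_R$ and $\eta=\xi\cS|_H$. Hence $\hdet=\xi|_H$.
\end{proof}

The next corollary is a form of the $\cS^4$ formula of Brown and Zhang \cite{bz}, and we use their argument. Powers of characters are convolution powers.

\begin{cor}\label{s4}
Let $A$ be twisted CY and $m\geq1$. Then $\vps\nu^m=\xi^m$. If $\xi^m=\vps$, then $\nu^m=\cS^{2m}$ and $\nu^{2m}$ is inner.
\end{cor}

\begin{proof}
Since $\xi\cS^2=\xi$, the winding automorphisms of $\xi$ commute with $\cS^2$. Thus $\nu^m(a)=\xi^m(a_1)\cS^{2m}(a_2)$, which gives the two formulas. As $\nu$ is bijective, so is $\cS$, and $A^{cop}$ is a Hopf algebra with antipode $\cS^{-1}$. It is the same augmented algebra as $A$. Theorem \ref{nak} for the pair $(\kk,A^{cop})$ shows that $\nu'(a)=\cS^{-2}(a_1)\xi(a_2)$ is also a Nakayama automorphism of $A$. If $\xi^m=\vps$, then $\nu^m=\cS^{2m}$ and $\nu'^m=\cS^{-2m}$ agree modulo inner automorphisms.
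\end{proof}

\section{Norms of central elements under Hopf actions}

In this section $B$ is an arbitrary left $H$-module algebra. Put
\[
K(B)=Z(B)\cap B^H,\qquad \tau(b)=\Lambda\cdot b .
\]
The action of $H$ is $K(B)$-linear. For $\kappa\in K(B)$, the set $\kappa B$ is an $H$-ideal. It follows that $K(B)$ is a field when $B$ is $H$-simple.

For $z\in Z(B)$, equation \eqref{move} gives
\begin{equation}\label{central}
(h\cdot z)b=h_1\cdot\big((\cS(h_2)\cdot b)z\big)=(h_1\cS(h_3)\cdot b)(h_2\cdot z).
\end{equation}
Taking $h=\Lambda$ and using \eqref{cyc}, we obtain $\tau(z)b=(\Lambda_2\cS(\Lambda_1)\cdot b)(\Lambda_3\cdot z)=b\tau(z)$. Hence $\tau$ maps $Z(B)$ into $K(B)$.

Let $Q_n\in\mathbb{Q}[p_1,\dots,p_n]$ be the polynomial that expresses $X_1\cdots X_n$ in terms of the power sums $p_j=\sum_iX_i^j$. It is homogeneous of degree $n$ when $p_j$ is given degree $j$.

\begin{defn}
The \emph{norm} of $z\in Z(B)$ is
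\[
\Nm(z)=Q_n\big(n\tau(z),n\tau(z^2),\dots,n\tau(z^n)\big)\in K(B).
\]
\end{defn}

For $H=\kk\Gamma$ this is $\prod_{\gamma\in\Gamma}\gamma\cdot z$. We will show that the norm of a central unit is a unit, beginning with finite dimensional algebras. The first step of the following proof is due to Linchenko \cite{li}.

\begin{lem}\label{fd}
Let $F\supseteq\kk$ be an algebraically closed field. Let $E$ be a finite dimensional $F$-algebra that is an $H$-simple module algebra for an $F$-linear action. Then $K(E)=F$, and there are $F$-algebra homomorphisms $\omega_1,\dots,\omega_n:Z(E)\to F$, not necessarily distinct, with $n\tau(z)=\sum_i\omega_i(z)$ for all $z\in Z(E)$.
\end{lem}

\begin{proof}
The field $K(E)$ is finite over $F$, so it equals $F$. Let $L_a$ be left multiplication by $a\in E$, and let $t(a)=\Tr_F(L_a)$. As operators on $E$ we have $L_{h\cdot a}=h_1L_a\cS(h_2)$. Since $\cS(h_2)h_1=\vps(h)1$, this gives $t(h\cdot a)=\vps(h)t(a)$. By \eqref{move},
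\[
t\big((h\cdot a)b\big)=t\big(a(\cS(h)\cdot b)\big).
\]
So the kernel of the trace form is $H$-stable. In characteristic zero this kernel is the Jacobson radical. Hence $E$ is semisimple.

Let $e$ be a primitive central idempotent of $E$ and $V$ the simple module with $eV=V$. Choose dual bases $\{h_j\}$ of $H$ and $\{h^j\}$ of $H^*$. The algebra homomorphism $E\to E\ot H^*$, $a\mapsto\sum_jh_j\cdot a\ot h^j$, and the regular representation of $H^*$ make $V\ot H^*$ an $E$-module. The trace of $e$ on it is
\[
\sum_j\Tr_V(h_j\cdot e)\,n\,h^j(\Lambda)=n\Tr_V(\tau(e))=n\tau(e)\dim_FV,
\]
because $\tau(e)\in F$. This trace is also $m_e\dim_FV$, where $m_e$ is the multiplicity of $V$ in $V\ot H^*$. Thus $n\tau(e)=m_e$ is a non-negative integer, and $\sum_em_e=n\tau(1)=n$. Now list the character of $Z(E)$ belonging to $e$ exactly $m_e$ times.
\end{proof}

The next lemma reduces the general case to Lemma \ref{fd}. Its proof is a growth estimate of the kind familiar from tensor categories of moderate growth; compare \cite{cs,ep}.

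\begin{lem}\label{finite}
Let $B$ be $H$-simple and $K=K(B)$. The subalgebra $E$ generated by $H\cdot Z(B)$ is finite dimensional over $K$.
\end{lem}

\begin{proof}
For a finite dimensional $X\in\YD$, let $\cC(X)$ be the $K$-vector space of $H$-linear maps $f:X\to B$ such that
\begin{equation}\label{C}
f(x)b=(x_{(-1)}\cdot b)f(x_{(0)})\qquad(x\in X,\ b\in B).
\end{equation}
Composition with a morphism $Y\to X$ in $\YD$ maps $\cC(X)$ into $\cC(Y)$. For $f\in\cC(X)$ and $g\in\cC(Y)$, define $f\star g\in\cC(X\ot Y)$ by $(f\star g)(x\ot y)=f(x)g(y)$. From \eqref{C} and the $H$-linearity of $g$ we get
\begin{equation}\label{swap}
f\star g=(g\star f)\circ c_{X,Y}.
\end{equation}

We first claim that if $f_1,\dots,f_q\in\cC(X)$ and $g_1,\dots,g_r\in\cC(Y)$ are two $K$-linearly independent families, then the $qr$ products $f_i\star g_j$ are $K$-linearly independent.

Let $M\subseteq B^r$ be the right $B$-submodule generated by the vectors $(g_1(y),\dots,g_r(y))$, $y\in Y$. It is $H$-stable. It is also a left submodule, since \eqref{C} gives $bg_j(y)=g_j(y_{(0)})(\cS(y_{(-1)})\cdot b)$. Let $\mathcal O$ be the algebra of operators on $B$ generated by $H$ and the left and right multiplications. Then $B$ is a simple $\mathcal O$-module with endomorphism ring $K$, and $M$ is a submodule of the semisimple module $B^r$. If $M$ were proper, it would be killed by a nonzero map $(b_j)\mapsto\sum_j\kappa_jb_j$ with $\kappa_j\in K$. This would give $\sum_j\kappa_jg_j=0$. Hence $M=B^r$.

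Now suppose that $\sum\kappa_{ij}f_i\star g_j=0$, and put $F_j=\sum_i\kappa_{ij}f_i$. For each $x\in X$, the right $B$-linear map $(b_j)\mapsto\sum_jF_j(x)b_j$ vanishes on $M=B^r$. So all $F_j$ vanish, and all $\kappa_{ij}=0$. This proves the claim.

Next we bound $\dim_K\cC(X)$. Let $f_1,\dots,f_q\in\cC(X)$ be independent. By the claim, the $q^l$ products $f_{i_1}\star\dots\star f_{i_l}$ are independent for every $l$. By \eqref{swap}, each of them is a product with non-decreasing indices composed with a $\kk$-linear endomorphism of $X^{\ot l}$. There are at most $(l+1)^q$ non-decreasing sequences of indices. Therefore
\[
q^l\leq(l+1)^q(\dim X)^{2l}\qquad\text{for all }l,
\]
and so $\dim_K\cC(X)\leq(\dim X)^2$.

Finally, let $W\in\YD$ be $H$ with the left regular action and the coaction $h\mapsto h_1\cS(h_3)\ot h_2$. By \eqref{central}, the map $h\mapsto h\cdot z$ lies in $\cC(W)$ for every $z\in Z(B)$. Thus $E$ is spanned by elements $f(x)$ with $f\in\cC(W^{\ot l})$ and $x\in W^{\ot l}$. Let $D\in\YD$ be the regular module of the Drinfeld double. Each such $x$ is the image of $1$ under a morphism $D\to W^{\ot l}$. It follows that $E\subseteq\{f(1)\mid f\in\cC(D)\}$, and $\dim_KE\leq n^4$.
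\end{proof}

\begin{prop}\label{points}
Let $\kappa\in K(B)$ be a non-unit of $B$. There are a field $F\supseteq\kk$ and algebra homomorphisms $\omega_1,\dots,\omega_n:Z(B)\to F$, having a common restriction $\omega$ to $K(B)$, such that
\[
\omega(\kappa)=0\qquad\text{and}\qquad n\,\omega(\tau(z))=\sum_{i=1}^n\omega_i(z)\quad\text{for all }z\in Z(B).
\]
\end{prop}

\begin{proof}
The proper $H$-ideal $\kappa B$ lies in a maximal $H$-ideal $I$. Apply Lemma \ref{finite} to $B/I$, obtaining an $H$-stable subalgebra $E$ of finite dimension over the field $K=K(B/I)$. Let $F$ be an algebraic closure of $K$, and let $\overline E$ be an $H$-simple quotient of $E\ot_KF$. The composite
\[
Z(B)\to Z(B/I)\subseteq Z(E)\to Z(\overline E)
\]
commutes with $\tau$, kills $\kappa$, and maps $K(B)$ into $K(\overline E)=F$. Compose it with the homomorphisms of Lemma \ref{fd} for $\overline E$.
\end{proof}

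\begin{thm}\label{norm}
For every $H$-module algebra $B$, the norm of a central unit is a unit.
\end{thm}

\begin{proof}
Let $z$ be a central unit. If $\Nm(z)$ is not a unit, apply Proposition \ref{points} with $\kappa=\Nm(z)$. Since $n\,\omega(\tau(z^j))=\sum_i\omega_i(z)^j$, we obtain $0=\omega(\Nm(z))=\prod_i\omega_i(z)$. This is impossible, because each $\omega_i(z)$ is invertible.
\end{proof}

\begin{cor}\label{inner}
Let $\sigma$ be an $H$-linear inner automorphism of $B$.
\begin{enumerate}
\item[(a)] $\sigma^n$ is conjugation by a unit of $B^H$.
\item[(b)] If all central units of $B$ are scalars and $B$ has an $H$-linear augmentation $\vps:B\to\kk$, then $\sigma$ itself is conjugation by a unit of $B^H$.
\end{enumerate}
\end{cor}

\begin{proof}
Write $\sigma(b)=ubu^{-1}$. Form the skew Laurent ring $T=B[t^{\pm1};\sigma]$, in which $tb=\sigma(b)t$. Since $\sigma$ is $H$-linear, $T$ is a $\mathbb Z$-graded $H$-module algebra with $h\cdot(bt^j)=(h\cdot b)t^j$. If $wt^j\in K(T)$ is a unit, with $w\in B$, then $w$ is a unit of $B^H$ and $\sigma^j(b)=w^{-1}bw$. So in each case it suffices to find a homogeneous unit of the appropriate degree in $K(T)$.

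The element $z=u^{-1}t$ is a central unit of degree $1$. By Theorem \ref{norm}, $\Nm(z)=wt^n$ is a unit of degree $n$ in $K(T)$. This proves (a).

In case (b), the central unit $\Nm(z)z^{-n}$ of $B$ is a scalar, so $z^n\in K(T)$. Put
\[
y=\tau(z)\tau(z^{-1})=(\Lambda\cdot u^{-1})(\Lambda\cdot u)\in K(T)\cap B .
\]
Suppose that $1+y$ is not a unit, and apply Proposition \ref{points} to $T$ with $\kappa=1+y$. The elements $\omega_i(z)$ all have the same $n$-th power, so $\omega_i(z)=\zeta_i\,\omega_1(z)$ for some roots of unity $\zeta_i$. Then
\[
-n^2=n^2\omega(y)=\Big(\sum_i\zeta_i\Big)\Big(\sum_i\zeta_i^{-1}\Big).
\]
The right side is non-negative under a complex embedding of $\mathbb Q(\zeta_1,\dots,\zeta_n)$, a contradiction. Thus $1+y$ is a central unit of $B$, and $y$ is a scalar. Applying $\vps$ gives $y=1$. Hence $\tau(z)$ is a unit of degree $1$ in $K(T)$.
\end{proof}

\section{The Calabi-Yau property of bosonizations}

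We return to a braided Hopf algebra $R$ in $\YD$ and $A=R\#H$. When these algebras are twisted CY, we use the notation $\xi$, $\nu$, $\mu$ of Theorem \ref{nak}. Corollary \ref{inner} will be applied twice, to the action of $H$ on $R$ and to the action of $H^*$ on $A$.

\begin{prop}\label{both}
Let $R$ be twisted CY, and let $m,l\geq1$.
\begin{enumerate}
\item[(a)] If $\nu^m$ is inner, then $\xi^m=\vps$ and $\mu^{mn}$ is inner.
\item[(b)] If $\xi^m=\vps$ and $\mu^{ml}$ is inner, then $\nu^{mln}$ is inner. If moreover $ln$ is odd, then $\nu^m$ is inner.
\end{enumerate}
\end{prop}

\begin{proof}
(a) An inner automorphism preserves $\vps$. So $\xi^m=\vps$ and $\nu^m=\cS^{2m}$ by Corollary \ref{s4}. The formula $f\cdot a=a_1f(\pi(a_2))$ makes $A$ an $H^*$-module algebra with invariants $R$. The map $\cS^2$ is $H^*$-linear, because $\pi\cS^2=\pi$. By Corollary \ref{inner}(a) for $H^*$, the automorphism $\nu^{mn}$ is conjugation by a unit of $R$. Hence its restriction $\mu^{mn}$ is inner.

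(b) Here $\nu^{ml}=\cS^{2ml}$ is an automorphism of $A$ fixing $H$ pointwise. Its restriction $\mu^{ml}$ to $R$ is therefore $H$-linear. By Corollary \ref{inner}(a), there is a unit $w\in R^H$ such that $\nu^{mln}(r)=wrw^{-1}$ for all $r\in R$. Since $hw=(h_1\cdot w)h_2=wh$, the same formula holds on $H$, and hence on $A$. By Corollary \ref{s4}, $\nu^{2m}$ is also inner. If $ln$ is odd, then $\gcd(2m,mln)=m$, so $\nu^m$ is inner.
\end{proof}

We are now ready for the main theorem.

\begin{thm}\label{main}
Let $H$ be a semisimple Hopf algebra of odd dimension $n$, and let $R$ be any braided Hopf algebra in $\YD$. The following are equivalent:
\begin{enumerate}
\item[(a)] $R\#H$ is CY of dimension $d$.
\item[(b)] $R$ is twisted CY of dimension $d$, its homological integral and homological determinant are trivial, and its Nakayama automorphism has odd outer order.
\end{enumerate}
When they hold, that outer order divides $n$. In particular, if $R$ is CY, then $R\#H$ is CY if and only if the homological determinant is trivial.
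\end{thm}

\begin{proof}
By Theorem \ref{nak}, under either condition both algebras are twisted CY of dimension $d$. Moreover, $\xi=\vps$ if and only if $\xi_R$ and $\hdet$ are trivial. Proposition \ref{both}(a) with $m=1$ shows that (a) implies (b), and that $\mu^n$ is inner. Proposition \ref{both}(b), with $m=1$ and $l$ the outer order of $\mu$, shows that (b) implies (a). If $R$ is CY, then $\mu$ has outer order $1$ and $\xi_R=\vps\mu=\vps$. This gives the last statement.
\end{proof}

\begin{rem}
Semisimplicity is forced among finite dimensional Hopf algebras $H$. If $R\#H$ is homologically smooth, then $\kk$ has finite projective dimension over $H$. Since $H$ is self-injective, $\kk$ is then projective, and $H$ is semisimple.
\end{rem}

The condition on the Nakayama automorphism is automatic for a large class of braided Hopf algebras, whether or not they are CY.

\begin{cor}
Let $n$ be odd, and let $R$ be twisted CY and generated as an algebra by primitive elements. Then $R\#H$ is CY if and only if the homological integral and the homological determinant of $R$ are trivial. If $R$ is a Nichols algebra, only the condition on the determinant is needed.
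\end{cor}

\begin{proof}
Suppose that $\xi=\vps$, so that $\mu=\cS^2|_R$ is $H$-linear. The primitive elements of $R$ form a Yetter-Drinfeld submodule. For such an element $v$ we have $\Delta(v)=v\ot1+v_{(-1)}\ot v_{(0)}$ in $A$, and hence $\mu(v)=\cS(v_{(-1)})\cdot v_{(0)}$. By induction,
\[
\mu^j(v)=\cS^{*j}(v_{(-1)})\cdot v_{(0)},
\]
where $\cS^{*j}$ is the $j$-th convolution power of the antipode of $H$. By a theorem of Etingof and Gelaki \cite{eg}, the convolution order of $\id_H$, and so that of $\cS$, divides $n^3$. Thus $\mu^{n^3}=\id$, and Theorem \ref{main} applies. If $R$ is a Nichols algebra, it is connected graded. Then $\int_R^l$ is a one-dimensional graded module, and so it is trivial.
\end{proof}

For $H$ of arbitrary dimension we have the following. Part (b) extends \cite[Thm.~3.10]{yz} from group algebras to all semisimple Hopf algebras, and from Noetherian $R$ to all $R$.

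\begin{thm}\label{order}
Let $H$ be a semisimple Hopf algebra of dimension $n$, and let $R$ be a braided Hopf algebra in $\YD$.
\begin{enumerate}
\item[(a)] Suppose that $R$ is CY, and let $m$ be the order of $\hdet$. Then the Nakayama automorphism of $R\#H$ has outer order $m$ or $2m$. The outer order is $m$ if $n$ is odd, and also if all central units of $R$ are scalars.
\item[(b)] Suppose that $R\#H$ is CY. Then $R$ is twisted CY with Nakayama automorphism $\cS^2|_R$, whose outer order divides $n$. In particular, $R$ is CY if and only if $\cS^2|_R$ is an inner automorphism of $R$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The number $m$ is finite because $H$ has finitely many characters. As $\xi_R=\vps$, the character $\xi=\hdet\circ\,\pi$ has order $m$. By Corollary \ref{s4}, the outer order of $\nu$ is a multiple of $m$ and a divisor of $2m$. If $n$ is odd, apply Proposition \ref{both}(b) with $l=1$. If the central units of $R$ are scalars, apply Corollary \ref{inner}(b) to $\mu^m=\cS^{2m}|_R$. It shows that $\mu^m$ is conjugation by a unit of $R^H$. This unit commutes with $H$, so $\nu^m$ is inner.

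(b) This follows from Theorem \ref{nak} and Proposition \ref{both}(a) with $m=1$.
\end{proof}

\begin{eg}
The bound in Theorem \ref{order}(b) is attained by the quantum plane; compare the last example of \cite{yz}. Let $\Gamma=\langle g\rangle$ be cyclic of order $n$, and let $q$ be a primitive $n$-th root of unity. Take
\[
R=\kk\langle x_1,x_2\mid x_1x_2=q^{-1}x_2x_1\rangle,
\]
where $x_1,x_2$ are primitive of degree $g$, with $g\cdot x_1=qx_1$ and $g\cdot x_2=q^{-1}x_2$. The relation is $\Gamma$-invariant, so $\xi=\vps$. The automorphism $\nu=\cS^2$ is conjugation by $g^{-1}$, so $R\#\kk\Gamma$ is CY. All units of $R$ are scalars, and hence $\mu$ has outer order $n$.
\end{eg}

We now show that the parity assumption in Theorem \ref{main} cannot be weakened.

\begin{eg}\label{counter}
Let $\Gamma$ be a finite group of even order $n$. Let $B$ be the algebra generated by $x_\gamma$ and $g_\gamma^{\pm1}$, $\gamma\in\Gamma$, subject to
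\[
g_\gamma g_\delta=g_\delta g_\gamma,\qquad g_\gamma x_\delta=-x_\delta g_\gamma\quad(\text{all }\gamma,\delta),\qquad x_\gamma x_\delta=-x_\delta x_\gamma\quad(\gamma\neq\delta).
\]
It is an ordinary Hopf algebra with $g_\gamma$ group-like and $\Delta(x_\gamma)=x_\gamma\ot1+g_\gamma\ot x_\gamma$. We have $\cS^2(x_\gamma)=-x_\gamma$ and $\cS^2(g_\gamma)=g_\gamma$.

We first check that $B$ is CY. A skew polynomial ring with relations $z_iz_j=p_{ij}z_jz_i$, where $p_{ij}=p_{ji}=\pm1$ and $p_{ii}=1$, is twisted CY with Nakayama automorphism $z_i\mapsto(\prod_jp_{ij})z_i$; see \cite{vdb} or \cite[Example~2.9]{yz}. Consider the one on the $2n$ generators $x_\gamma,g_\gamma$. Each $x_\gamma$ anticommutes with $2n-1$ of the other generators, and each $g_\gamma$ with $n$ of them. As $n$ is even, the Nakayama automorphism negates the $x_\gamma$ and fixes the $g_\gamma$. The algebra $B$ is obtained by inverting the central elements $g_\gamma^2$. Localizing a finite bimodule resolution shows that $B$ is twisted CY of dimension $2n$ with the same automorphism. On $B$ this automorphism is conjugation by any $g_\gamma$. So $B$ is CY.

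The group $\Gamma$ acts on $B$ by Hopf automorphisms, through left multiplication on the indices. Let $\chi$ be the homological determinant of this action. Put
\[
R=B\ot\kk[y],\qquad y\text{ primitive},\qquad\gamma\cdot y=\chi(\gamma)^{-1}y .
\]
With the trivial coaction, $R$ is a Hopf algebra in $\YDG$. It is an affine Noetherian domain, finite over its center. The homological determinant on $\kk[y]$ is $\chi^{-1}$. By the K\"unneth formula, $R$ is CY of dimension $2n+1$ and its homological determinant is trivial.

Suppose that $A=R\#\kk\Gamma$ is CY. By Theorem \ref{nak}, $\nu=\cS^2$ is then conjugation by a unit $u=\sum_\gamma r_\gamma\gamma$ with $r_\gamma\in R$. The element $g_1^2$ is central in $R$ and commutes with $u$. This gives $r_\gamma(g_\gamma^2-g_1^2)=0$, so $r_\gamma=0$ for $\gamma\neq1$. The same argument applies to $u^{-1}$, and hence $u$ is a unit of $R$.

Grade the domain $R$ by total degree in $y$ and the $x_\gamma$. Its units lie in degree zero, which is a Laurent polynomial ring. Thus $u$ is a scalar multiple of a monomial $\prod_\gamma g_\gamma^{a_\gamma}$. Since $\cS^2$ fixes $\Gamma$, the unit $u$ commutes with $\Gamma$, so all the exponents $a_\gamma$ equal one integer $a$. But then
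\[
ux_\gamma u^{-1}=(-1)^{na}x_\gamma=x_\gamma\neq\cS^2(x_\gamma),
\]
a contradiction. Therefore $R\#\kk\Gamma$ is not CY. By Theorem \ref{order}(a), its Nakayama automorphism has outer order $2$.
\end{eg}

Combining Theorem \ref{main} with Example \ref{counter}, we obtain the complete answer for group algebras.

\begin{thm}\label{sharp}
For a finite group $\Gamma$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma$ has odd order.
\item[(b)] $R\#\kk\Gamma$ is CY for every CY braided Hopf algebra $R$ in $\YDG$ with trivial homological determinant.
\item[(c)] Statement (b) holds for all such $R$ that are affine Noetherian domains.
\end{enumerate}
Consequently, the inner automorphism condition in \cite[Thm.~2.8]{yz} can be omitted for all semisimple Hopf algebras of dimension $n$ if and only if $n$ is odd.\qed
\end{thm}

\begin{rem}\label{last}
Example \ref{counter} also applies to any semisimple $H$ with a surjective Hopf map $p:H\to\kk\Gamma$ such that $|\Gamma|$ is even and $p(h_1)\ot h_2=p(h_2)\ot h_1$ for all $h$. The last condition makes $R$, with the trivial coaction and the action through $p$, a Hopf algebra in $\YD$. If $\cS^2$ were inner on $R\#H$, it would be inner on the quotient $R\#\kk\Gamma$. We do not know whether every semisimple Hopf algebra of even dimension admits an example of this kind. The question is open to us even for the dual of a nonabelian finite simple group. By Theorem \ref{order}(a), any such $R$ must have a central unit that is not a scalar.
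\end{rem}

\end{document}
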